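\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}_N}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\Aw}{A^2_{\gamma}}
\newcommand{\Bw}{B_{\gamma}}
\newcommand{\Ww}{W_{\gamma}}
\newcommand{\Pw}{\mathcal{P}_{\gamma}}
\numberwithin{equation}{section}

\begin{document}

\title[Brown--Halmos theorems for all weights]{The Brown--Halmos theorems on the unit ball for all weights and without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite sum of products of two Toeplitz operators with bounded pluriharmonic symbols, on the weighted Bergman space $A^2_\gamma$ of the unit ball of $\C^N$, is a Toeplitz operator $T_h$. The weight $\gamma>-1$ is any real number and $h$ is any bounded measurable function. For integer $\gamma$ we also allow a finite rank perturbation. Le and Tikaradze treated integer $\gamma$ and $h\in C^{2N+2+2\gamma}$. We show that their conclusion holds exactly when $h$ has a Taylor expansion of order $2\gamma$ at every point, and we list all other solutions. We also show that on the disc, for every non-integer $\gamma$, their theorem on finite rank perturbations fails under every finite smoothness assumption.
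\end{abstract}

\maketitle

\section{Introduction and main results}

Brown and Halmos \cite{BH} proved that on the Hardy space of the disc, $T_\phi T_\psi=T_h$ holds only for the obvious reason: $\bar\phi$ or $\psi$ is holomorphic, and $h=\phi\psi$. On the unweighted Bergman space of the disc, Ahern and \v{C}u\v{c}kovi\'c \cite{AC} reached the same conclusion for bounded harmonic $\phi,\psi$ under a smoothness condition on $h$, which Ahern \cite{A} then removed. Sums of products and finite rank perturbations were studied in \cite{GSZ,CKL,LTh}, and weighted spaces over the disc in \cite{App}. Rao \cite{R} found the integrable functions on the disc whose unweighted Berezin transform is a finite sum $\sum f_j\bar g_j$ with holomorphic factors.

On the ball of $\C^N$, Zheng \cite{Zh} described the commuting Toeplitz operators with pluriharmonic symbols. The strongest result on sums of products that we know is due to Le and Tikaradze \cite[Theorem~1.1]{LT}. It has two restrictions: the weight $\gamma$ is a non-negative integer, and $h$ is of class $C^{2N+2+2\gamma}$. The case of non-integer weights is posed as a problem in \cite[Remark~4.6]{LT}. Recent work has gone in other directions, such as long zero products with symbols continuous up to the boundary \cite{WZ} and the harmonic Bergman space \cite{CH}. The present paper addresses both restrictions.

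Let $\B$ be the unit ball of $\C^N$ and $\Sp$ its boundary, with normalized measures $dV$ and $d\sigma$. We write $\varphi_a$ for the standard involution of $\B$ that exchanges $0$ and $a$. Throughout, $\gamma>-1$ is \emph{real}, and
\[
\nu=N+1+\gamma,\qquad dV_\gamma=c_\gamma(1-|z|^2)^\gamma dV,\qquad c_\gamma=\frac{\Gamma(\nu)}{N!\,\Gamma(\gamma+1)}.
\]
Put $L^m_\gamma=L^m(dV_\gamma)$. The Bergman space $\Aw$ consists of the holomorphic functions in $L^2_\gamma$ and has kernel $K_a(z)=(1-\inner{z}{a})^{-\nu}$. The Toeplitz operator $T_h$ is the compression to $\Aw$ of multiplication by $h$, and $(x\otimes y)f=\inner{f}{y}x$.

Three definitions are needed for the main theorem. First, a polynomial in $z,\bar z$ is \emph{mixed} if each of its monomials $z^\alpha\bar z^\beta$ has $|\alpha|\ge1$ and $|\beta|\ge1$. Let $\Pw$ be the space of mixed polynomials of degree at most $2\gamma+2$ whose homogeneous part of degree $2\gamma+2$, if there is one, has mean zero on $\Sp$. Thus $\Pw=\{0\}$ exactly when $\gamma<0$, or $\gamma=0$ and $N=1$.

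Second, let $\mathcal H_{p,q}$ be the space of harmonic polynomials of bidegree $(p,q)$. Every polynomial is uniquely a finite sum of terms $Y(z)(1-|z|^2)^j$ with $Y\in\mathcal H_{p,q}$, one for each triple $(p,q,j)$, and its degree is the largest $p+q+2j$ that occurs (see \cite[Chapter~12]{Ru}). On polynomials of degree less than $2\nu$ we define a linear map $\Ww$ by
\begin{multline}\label{E:W}
\Ww\big[Y(1-|z|^2)^j\big]=\frac{\Gamma(\gamma+1)\Gamma(\nu)}{\Gamma(\gamma+1+j)\Gamma(\nu-j)}\,Y(z)(1-|z|^2)^j\\
\times F\big(j+p,\,j+q;\,\gamma+1+j;\,1-|z|^2\big),
\end{multline}
where $F={}_2F_1$ is the hypergeometric function.

Third, a function $h$ is \emph{$\gamma$-regular} at $a\in\B$ if for some polynomial $\Pi$ in $z,\bar z$,
\[
\varepsilon^{-2N}\int_{|z-a|<\varepsilon}|h-\Pi|\,dV=o(\varepsilon^{2\gamma})\qquad(\varepsilon\to0).
\]
This is the pointwise smoothness condition of Calder\'on and Zygmund \cite{CZ}. A bounded function is $\gamma$-regular everywhere if $\gamma<0$. For $\gamma\ge0$ it suffices that $h\in C^{\lceil2\gamma\rceil}(\B)$, or that $h$ is locally in a H\"older class of order greater than $2\gamma$.

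\begin{theorem}\label{T:main}
Let $\gamma>-1$. For $1\le j\le n$, let $\phi_j=f_j+\bar g_j$ and $\psi_j=u_j+\bar v_j$ be bounded pluriharmonic functions, with $f_j,g_j,u_j,v_j$ holomorphic. Let $h\in L^\infty(\B)$ and $x_\ell,y_\ell\in\Aw$ for $1\le\ell\le r$, where $r=0$ if $\gamma$ is not an integer. Put $X=(1-|z|^2)^\nu\sum_\ell x_\ell\bar y_\ell$. Then
\begin{equation}\label{E:main}
\sum_{j=1}^nT_{\phi_j}T_{\psi_j}=T_h+\sum_{\ell=1}^rx_\ell\otimes y_\ell
\end{equation}
if and only if there are distinct points $a_1,\dots,a_s\in\B$, $s\ge0$, and nonzero polynomials $P_1,\dots,P_s\in\Pw$ such that
\begin{enumerate}[(i)]
\item $\sum_jf_j\bar v_j-X-\sum_iP_i\circ\varphi_{a_i}$ is pluriharmonic, and
\item $h=\sum_j\phi_j\psi_j-X+\sum_i(\Ww P_i-P_i)\circ\varphi_{a_i}$ almost everywhere.
\end{enumerate}
In that case $a_1,\dots,a_s$ are exactly the points at which $h$ is not $\gamma$-regular.
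\end{theorem}

The case $s=0$ is the conclusion of \cite[Theorem~1.1]{LT}. We thus obtain it under the weakest possible hypothesis on $h$, which does not depend on the dimension.

\begin{corollary}\label{C:regular}
In Theorem \ref{T:main}, suppose that $h$ is $\gamma$-regular at every point. Then \eqref{E:main} holds if and only if, after a change of $h$ on a null set, $h-\sum_j\bar g_ju_j$ is pluriharmonic and $\sum_j\phi_j\psi_j=h+X$.
\end{corollary}

So no smoothness is needed for $\gamma<0$, and continuity is enough for $\gamma=0$. For $\gamma>0$ the order $2\gamma$ cannot be lowered; see Remark \ref{R:sharp}. For a single product we get the following extension of Ahern's theorem.

\begin{corollary}\label{C:product}
Let $\gamma>-1$, and let $\phi=f+\bar g$ and $\psi=u+\bar v$ be bounded and pluriharmonic, with $f,g,u,v$ holomorphic.

(a) Suppose that $f$ and $v$ are not constant. Then $T_\phi T_\psi=T_h$ for some $h\in L^\infty(\B)$ if and only if
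\[
f=f(a)+Q_1\circ\varphi_a,\qquad v=v(a)+Q_2\circ\varphi_a
\]
for some $a\in\B$ and holomorphic polynomials $Q_1,Q_2$ with $Q_1\bar Q_2\in\Pw$.

(b) If $T_\phi T_\psi=0$, then $\phi=0$ or $\psi=0$.
\end{corollary}

One might expect the assumption $r=0$ for non-integer $\gamma$ to be an artifact of the proof. It is not.

\begin{theorem}\label{T:counter}
Let $N=1$, let $\gamma>-1$ be a non-integer, and let $k\ge0$ be an integer. There are functions $f_0,\dots,f_M$ holomorphic near the closed disc, a nonzero finite rank operator $R$, and a function $h$ of class $C^k$ on the closed disc, such that
\[
\sum_{m=0}^MT_{f_m}T_{\bar z^m}=T_h+R\quad\text{on }\Aw
\]
and $h$ is not harmonic.
\end{theorem}

For these symbols the conclusion of \cite[Theorem~1.1]{LT} would force $h$ to be harmonic. Hence that theorem is false for every non-integer weight on the disc. We do not classify finite rank perturbations for non-integer weights; see the question at the end of the paper.

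As in \cite{AC,A,LT}, the proofs go through the Berezin transform. For $u\in L^1_\gamma$ and a bounded operator $T$ on $\Aw$, it is given by
\[
\Bw u(z)=\int_{\B}\frac{(1-|z|^2)^\nu u(\xi)}{|1-\inner{z}{\xi}|^{2\nu}}\,dV_\gamma(\xi),\qquad
\Bw(T)(z)=\frac{\inner{TK_z}{K_z}}{\|K_z\|^2}.
\]
We use the following standard facts. Both maps are injective, and $\Bw(T_h)=\Bw h$. The transform commutes with composition with $\varphi_a$ and fixes the pluriharmonic functions in $L^1_\gamma$. It is bounded on $L^m_\gamma$ for $1<m<\infty$ \cite[Theorem~2.10]{Zhu}. A function has \emph{finite rank} if it is a finite sum $\sum f_j\bar g_j$ with holomorphic factors.

\begin{theorem}\label{T:Berezin}
Let $\gamma>-1$, $\delta=\lceil\gamma\rceil$ and $m=2N+2+2\delta$. Suppose that $u\in L^m_\gamma$ and that $\Bw u$ has finite rank. Then there are a pluriharmonic $H\in L^m_\gamma$, distinct points $a_1,\dots,a_s\in\B$, and nonzero mixed polynomials $P_1,\dots,P_s$ of degree at most $2\delta+2<2\nu$ such that
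\[
\Bw u=H+\sum_{i=1}^sP_i\circ\varphi_{a_i},\qquad u=H+\sum_{i=1}^s(\Ww P_i)\circ\varphi_{a_i}\quad\text{a.e.}
\]
Moreover:
\begin{enumerate}[(a)]
\item the $a_i$ are exactly the points at which $u$ is not $\gamma$-regular;
\item $u$ is locally essentially bounded if and only if every $P_i$ belongs to $\Pw$.
\end{enumerate}
\end{theorem}

The method of \cite{LT} applies a differential operator of order $2N+2+2\gamma$, which has no meaning for general $\gamma$. We avoid it by showing that $\Bw=B_\delta S$ for every $\delta>\gamma$, where $S$ is an averaging operator. This moves the problem to an integer weight. The factorization is suggested by the known formula for $\Bw$ as a function of the invariant Laplacian \cite{UU}. We then return to the weight $\gamma$ by inverting $\Bw$ explicitly on polynomials. For $\gamma=0$, preimages of polynomials were constructed in \cite{A} and, by Mellin transforms, in \cite[Theorem~5.1]{LT}; our calculation is of the same kind.

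We take one result from \cite{LT}, whose arXiv numbering we follow. Its proof builds on an idea of Rao and on the Alexandrov--Rozenblum extension \cite{AlR} of Luecking's theorem \cite{Lue}.

\begin{theorem}[Le--Tikaradze {\cite[Proposition~3.3]{LT}}]\label{T:LT}
Let $\delta\ge0$ be an integer and $u\in L^{2N+2+2\delta}_\delta$. If $B_\delta u$ has finite rank, then $B_\delta u=H+\sum_{i=1}^sQ_i\circ\varphi_{a_i}$, where $H$ is pluriharmonic, $a_i\in\B$, and the $Q_i$ are polynomials in $z,\bar z$ of degree at most $2N+1+2\delta$.
\end{theorem}

\section{Some results on weighted Berezin transforms}

We first show that $\Ww$ inverts $\Bw$. It matters that $j$ need not be an integer in the next lemma.

\begin{lemma}\label{L:inverse}
Let $Y\in\mathcal H_{p,q}$, and let $j\ge0$ be a real number with $p+q+2j<2\nu$. Then the right side of \eqref{E:W} belongs to $L^1_\gamma$, and its Berezin transform is $Y(z)(1-|z|^2)^j$. In particular, $\Bw\Ww P=P$ for all polynomials $P$ of degree less than $2\nu$.
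\end{lemma}

\begin{proof}
Put $a=j+p$, $b=j+q$, $c=\gamma+1+j$, and
\[
w(z)=Y(z)(1-|z|^2)^jF(a,b;c;1-|z|^2).
\]
The hypergeometric series has non-negative coefficients. Termwise integration and Gauss's formula for $F(a,b;c+s;1)$ give
\begin{equation}\label{E:Mellin}
\int_0^1t^{s-1}(1-t)^{c-1}F(a,b;c;1-t)\,dt=\frac{\Gamma(c)\Gamma(s)\Gamma(s+c-a-b)}{\Gamma(s+c-a)\Gamma(s+c-b)}
\end{equation}
whenever $s>0$ and $s+c-a-b>0$. In polar coordinates $\xi=\sqrt t\,\zeta$,
\[
dV_\gamma=\frac{\Gamma(\nu)}{\Gamma(N)\Gamma(\gamma+1)}\,t^{N-1}(1-t)^\gamma\,dt\,d\sigma(\zeta).
\]
For $s=N+(p+q)/2$ we have $s+c-a-b=\nu-j-(p+q)/2>0$. Hence $w\in L^1_\gamma$.

Next consider $\int_\Sp Y(\zeta)\inner{z}{\zeta}^{k_1}\inner{\zeta}{z}^{k_2}d\sigma(\zeta)$. By circular symmetry it vanishes unless $(k_1,k_2)=(p+k,q+k)$ for an integer $k$. It also vanishes if $k<0$, because $Y$ is orthogonal to polynomials of lower degree. For $k\ge0$,
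\begin{equation}\label{E:sphere}
\int_\Sp Y(\zeta)\inner{z}{\zeta}^{p+k}\inner{\zeta}{z}^{q+k}d\sigma(\zeta)=\frac{\Gamma(N)\,(p+k)!\,(q+k)!}{\Gamma(N+p+q+k)\,k!}\,|z|^{2k}Y(z).
\end{equation}
Indeed, by homogeneity the left side is $\Gamma(N)/\Gamma(N+p+q+k)$ times the expectation of the integrand at a standard complex Gaussian vector $\zeta$. Compute this expectation by Wick's formula. Pairings that join two slots of $Y$ contribute nothing, since $Y$ is harmonic. There are $\frac{(p+k)!}{k!}\cdot\frac{(q+k)!}{k!}\cdot k!$ other pairings, and each contributes $|z|^{2k}Y(z)$.

For fixed $z$, the binomial expansion of $|1-\inner{z}{\xi}|^{-2\nu}$ converges uniformly in $\xi$. Write $s_k=N+p+q+k$. By \eqref{E:sphere}, the function $(1-|z|^2)^{-\nu}\Bw w(z)$ equals
\[
\frac{Y(z)}{\Gamma(\gamma+1)\Gamma(\nu)}\sum_{k\ge0}\frac{\Gamma(\nu+p+k)\Gamma(\nu+q+k)}{k!\,\Gamma(s_k)}|z|^{2k}\int_0^1t^{s_k-1}(1-t)^{c-1}F(a,b;c;1-t)\,dt.
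\]
Now $s_k+c-a=\nu+q+k$, $s_k+c-b=\nu+p+k$ and $s_k+c-a-b=\nu-j+k$. So \eqref{E:Mellin} reduces this to
\[
\frac{\Gamma(c)\,Y(z)}{\Gamma(\gamma+1)\Gamma(\nu)}\sum_{k\ge0}\frac{\Gamma(\nu-j+k)}{k!}|z|^{2k}=\frac{\Gamma(c)\Gamma(\nu-j)}{\Gamma(\gamma+1)\Gamma(\nu)}\,Y(z)(1-|z|^2)^{j-\nu}.\qedhere
\]
\end{proof}

The second lemma allows us to raise the weight.

\begin{lemma}\label{L:factor}
Let $-1<\gamma<\delta$. There is a linear map $S:L^1_\gamma\to L^1_\delta$ such that $B_\delta Su=\Bw u$ and $\|Su\|_{L^m_\delta}\le\|u\|_{L^m_\gamma}$ for $1\le m<\infty$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:inverse} for the weight $\delta$, with $Y=c_\gamma$ and $j=\nu$. This is allowed because $\nu<N+1+\delta$. We obtain a positive function $\Phi\in L^1_\delta$ with $B_\delta\Phi=c_\gamma(1-|z|^2)^\nu$. Let $d\mu=(1-|\xi|^2)^{-N-1}dV$, and for $0\le u\in L^1_\gamma$ define
\[
Su(\eta)=\int_{\B}\Phi(\varphi_\xi(\eta))\,u(\xi)\,d\mu(\xi).
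\]
By Tonelli's theorem, and since $B_\delta$ commutes with $\varphi_\xi$,
\[
B_\delta Su(z)=c_\gamma\int_{\B}\big(1-|\varphi_\xi(z)|^2\big)^\nu u(\xi)\,d\mu(\xi)=\Bw u(z).
\]
The last step uses $1-|\varphi_\xi(z)|^2=(1-|z|^2)(1-|\xi|^2)/|1-\inner{z}{\xi}|^2$. At $z=0$ we get
\begin{equation}\label{E:mass}
\int Su\,dV_\delta=\int u\,dV_\gamma.
\end{equation}
Hence $S$ extends linearly to $L^1_\gamma$, and $B_\delta S=\Bw$. Since $B_\delta S1=1$, injectivity gives $S1=1$ almost everywhere. Jensen's inequality then yields $|Su|^m\le S(|u|^m)$, and \eqref{E:mass} gives the norm estimate.
\end{proof}

Finally, we describe the singularity of $\Ww P$.

\begin{lemma}\label{L:singular}
Let $P\ne0$ be a mixed polynomial of degree $d<2\nu$. Then $w=\Ww P$ is real analytic on $\overline{\mathbb B}_N\setminus\{0\}$, and:
\begin{enumerate}[(a)]
\item $w$ is not $\gamma$-regular at $0$;
\item $w$ is bounded if and only if $P\in\Pw$;
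\item if $d\ge2\gamma+3$, then $|w|^{2N}$ is not integrable near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Analyticity is clear from \eqref{E:W}. For real $e$, put $\ell_e(t)=t^e\log t$ if $e$ is a non-negative integer, and $\ell_e(t)=t^e$ otherwise. Let $a,b,c>0$ and $e=c-a-b$. The connection formulas \cite[15.3.6, 15.3.10--12]{AS} give
\begin{equation}\label{E:connection}
F(a,b;c;1-t)=\pi(t)+(C+o(1))\,\ell_e(t)\qquad(t\to0^+),
\end{equation}
with a polynomial $\pi$. Here $C$ is a nonzero multiple of $\Gamma(c)/(\Gamma(a)\Gamma(b))$, so $C\neq0$. If $ab=0$, then $F\equiv1$.

Choose a basis of each $\mathcal H_{p,q}$ that is orthonormal in $L^2(\sigma)$, and write $P=\sum_YY(z)\pi_Y(|z|^2)$ with one-variable polynomials $\pi_Y$. Fix a basis element $Y\in\mathcal H_{p,q}$ with $\pi_Y\ne0$. Put $J=\deg\pi_Y$ and $d_Y=p+q+2J$. Since $P$ is mixed, $\pi_Y(0)=0$ when $pq=0$. Therefore $J+p>0$, $J+q>0$ and $d_Y\ge2$. Also $d=\max_Yd_Y$.

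Expand $\pi_Y(t)$ in the powers $(1-t)^j$, $0\le j\le J$. In \eqref{E:W}, the $j$th term has $c-a-b=\gamma+1-j-p-q$. This is smallest for $j=J$; call that value $e$. By \eqref{E:connection},
\begin{equation}\label{E:component}
w_Y(\rho):=\int_\Sp w(\rho\zeta)\overline{Y(\zeta)}\,d\sigma(\zeta)=\rho^{p+q}\Big(\tilde\pi(\rho^2)+(C_Y+o(1))\,\ell_e(\rho^2)\Big),
\end{equation}
where $\tilde\pi$ is a polynomial, $C_Y\ne0$, and
\[
p+q+2e=2\gamma+2-d_Y.
\]
Subtracting a polynomial $\Pi(z,\bar z)$ from $w$ changes only $\tilde\pi$ in \eqref{E:component}. For every integer $k\ge0$, the ratio $|t^k/\ell_e(t)|$ tends to $0$ or $\infty$ as $t\to0^+$, so no polynomial can cancel the term $\ell_e$. Thus for each $\Pi$ there is $\kappa>0$ such that
\begin{equation}\label{E:lower}
\int_\Sp|(w-\Pi)(\rho\zeta)|\,d\sigma(\zeta)\ge\kappa\rho^{2\gamma+2-d_Y}\quad\text{for all small }\rho.
\end{equation}

Since $d_Y\ge2$, the right side is at least $\kappa\rho^{2\gamma}$. Integrating in $\rho$ gives (a). For (c), take $\Pi=0$ and $d_Y=d$. Then \eqref{E:lower} and Jensen's inequality give $\int_\Sp|w(\rho\zeta)|^{2N}d\sigma\ge\kappa^{2N}\rho^{-2N}$, which is not integrable against $\rho^{2N-1}d\rho$.

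For (b), note that $w(\rho\zeta)=\sum_Yw_Y(\rho)Y(\zeta)$ is a finite sum. So $w$ is bounded if and only if each $\rho^{p+q}\ell_e(\rho^2)$ is bounded near $0$. This holds if $d_Y<2\gamma+2$ and fails if $d_Y>2\gamma+2$. If $d_Y=2\gamma+2$, then $e=-(p+q)/2$, and it fails exactly when $p=q=0$. When $d\le 2\gamma+2$, such a term occurs precisely if the homogeneous part of $P$ of degree $2\gamma+2$ has nonzero mean on $\Sp$.
\end{proof}

\section{Berezin transforms of finite rank}

\begin{proof}[Proof of Theorem \ref{T:Berezin}]
Put $u'=u$ if $\gamma=\delta$, and $u'=Su$ otherwise, with $S$ from Lemma \ref{L:factor}. Then $u'\in L^m_\delta$ and $B_\delta u'=\Bw u$, so Theorem \ref{T:LT} applies to $u'$. In the resulting formula, combine the terms with equal $a_i$, move the pluriharmonic monomials of each $Q_i$ into $H$, and discard zero terms. This gives
\begin{equation}\label{E:range}
B_\delta u'=\Bw u=H+\sum_{i=1}^sP_i\circ\varphi_{a_i},
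\end{equation}
with distinct $a_i$ and nonzero mixed $P_i$ of degree at most $2N+1+2\delta$. Since $\Bw u\in L^m_\gamma$ and the sum is bounded, $H\in L^m_\gamma\subset L^m_\delta$. In particular, both $\Bw$ and $B_\delta$ fix $H$.

The degrees may still be too large for $\Ww$, so we invert at the weight $\delta$ first. We have $\deg P_i<2(N+1+\delta)$. Lemma \ref{L:inverse} and the injectivity of $B_\delta$ give
\[
u'=H+\sum_i(W_\delta P_i)\circ\varphi_{a_i}.
\]
Near $a_i$, every term on the right except $(W_\delta P_i)\circ\varphi_{a_i}$ is bounded, and $|u'|^{2N}$ is integrable. Lemma \ref{L:singular}(c), for the weight $\delta$, gives $\deg P_i<2\delta+3$. Hence
\[
\deg P_i\le2\delta+2<2\gamma+4\le2\nu.
\]
We may now apply Lemma \ref{L:inverse} for the weight $\gamma$. By \eqref{E:range} and the injectivity of $\Bw$,
\[
u=H+\sum_i(\Ww P_i)\circ\varphi_{a_i}\quad\text{a.e.}
\]
The right side is real analytic away from the $a_i$. Near $a_i$ it differs from $(\Ww P_i)\circ\varphi_{a_i}$ by a real analytic function. By Taylor's theorem, $\gamma$-regularity is unaffected by adding a smooth function or by a smooth change of variables. So (a) and (b) follow from parts (a) and (b) of Lemma \ref{L:singular}.
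\end{proof}

\section{Brown--Halmos type results}

\begin{proof}[Proof of Theorem \ref{T:main}]
The Bergman projection is bounded on $L^m_\gamma$ for $1<m<\infty$ \cite[Theorem~2.11]{Zhu}. Hence $f_j,g_j,u_j,v_j\in L^m_\gamma$ for all finite $m$. We have $T_{\psi_j}K_z=(u_j+\overline{v_j(z)})K_z$ and $T_{\phi_j}^*K_z=(g_j+\overline{f_j(z)})K_z$. Taking the inner product gives the familiar formula
\[
\Bw(T_{\phi_j}T_{\psi_j})=\phi_j\psi_j-\bar g_ju_j+\Bw(\bar g_ju_j).
\]
Also $\Bw(\sum_\ell x_\ell\otimes y_\ell)=X$, and in particular $X$ is bounded. Put
\[
w=h-\sum_j\bar g_ju_j,\qquad G=\sum_j\big(f_j\bar v_j+f_ju_j+\bar g_j\bar v_j\big)-X.
\]
By injectivity, \eqref{E:main} is equivalent to $\Bw w=G$. The functions $w$ and $G$ lie in $L^m_\gamma$ for all finite $m$. Moreover $G$ has finite rank, because either $X=0$ or $(1-|z|^2)^\nu$ is a polynomial.

Conditions (i) and (ii) together say that
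\begin{equation}\label{E:pair}
G=H+\sum_iP_i\circ\varphi_{a_i},\qquad w=H+\sum_i(\Ww P_i)\circ\varphi_{a_i}\quad\text{a.e.}
\end{equation}
for one pluriharmonic function $H$. If they hold, then $H\in L^1_\gamma$, and Lemma \ref{L:inverse} gives $\Bw w=G$. Conversely, if $\Bw w=G$, then Theorem \ref{T:Berezin} gives \eqref{E:pair}. Since $w$ is locally bounded, part (b) of that theorem shows that $P_i\in\Pw$. The last assertion follows from (ii) and Lemma \ref{L:singular}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:regular}]
By Theorem \ref{T:main}, \eqref{E:main} is equivalent to (i) and (ii) with $s=0$. By \eqref{E:pair}, these say that $w=G$ almost everywhere and that $G$ is pluriharmonic. This is the stated pair of conditions.
\end{proof}

\begin{remark}\label{R:sharp}
Let $\gamma>0$. Then $|z|^2\in\Pw$, and Theorem \ref{T:main} gives $\sum_{j=1}^NT_{z_j}T_{\bar z_j}=T_h$ with
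\[
h=\Ww(|z|^2)=1-\frac{N+\gamma}{\gamma+1}(1-|z|^2)\,F(1,1;\gamma+2;1-|z|^2).
\]
By the connection formulas, near the origin $h=A_1(|z|^2)+\ell_\gamma(|z|^2)A_2(|z|^2)$ with $A_1,A_2$ analytic. So $h$ belongs to every H\"older class of order less than $2\gamma$, although $h\ne|z|^2$. For $\gamma=0$ and $N\ge2$ the theorem gives $T_{z_1}T_{\bar z_2}=T_{z_1\bar z_2/|z|^2}$, so boundedness alone is not enough. A related example appears in \cite[Remark~5.3]{LT}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{C:product}]
(a) If $f$ and $v$ have the stated form, then (i) holds with $s=1$ and $P_1=Q_1\bar Q_2$. Define $h$ by (ii). It is bounded by Lemma \ref{L:singular}(b), so $T_\phi T_\psi=T_h$.

For the converse, let $E$ be the space of holomorphic functions on $\B$ modulo constants. Power series identify the finite rank functions, modulo pluriharmonic ones, with $E\otimes\bar E$. Let $E_a\subset E$ consist of the classes $[Q\circ\varphi_a]$ with $Q$ a holomorphic polynomial. If $Q$ is not constant, then $Q\circ\varphi_a$ is a rational function on projective space whose polar set is the hyperplane $\inner{z}{a}=1$ (the hyperplane at infinity if $a=0$). These hyperplanes are distinct, so the sum of the spaces $E_a$ is direct.

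Condition (i) expresses the rank one tensor $[f]\otimes\overline{[v]}$ as a sum of nonzero tensors $[P_i\circ\varphi_{a_i}]\in E_{a_i}\otimes\bar E_{a_i}$. Their ranks add. Hence $s=1$ and $[f],[v]\in E_a$, where $a=a_1$. Write $f-f(a)=Q_1\circ\varphi_a$ and $v-v(a)=Q_2\circ\varphi_a$. Then $Q_1\bar Q_2-P_1$ is both mixed and pluriharmonic, so it is zero.

(b) Corollary \ref{C:regular} with $h=0$ gives $\phi\psi=0$, and both factors are real analytic.
\end{proof}

\section{Finite rank perturbations for non-integer weights}

In this section $N=1$ and $\nu=\gamma+2$ is not an integer. Put
\[
d\lambda(y)=(\gamma+1)(1-y)^\gamma dy,\qquad\beta(\alpha)=\int_0^1y^\alpha d\lambda(y)=\frac{\Gamma(\alpha+1)\Gamma(\nu)}{\Gamma(\alpha+\nu)}\quad(\alpha\ge0).
\]
Then $\|z^s\|^2=\beta(s)$, and $1/\beta$ has polynomial growth. For integers $i\ge1$, define a bounded diagonal operator $D_i$ by $D_iz^s=z^s/(s+\nu-i)$.

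\begin{lemma}\label{L:diagonal}
Let $F_1,\dots,F_M$ be holomorphic near the closed disc. Then $\sum_{i=1}^MT_{F_i}D_i=\sum_{m=0}^MT_{f_m}T_{\bar z^m}$ for some $f_0,\dots,f_M$ holomorphic near the closed disc.
\end{lemma}

\begin{proof}
We have $T_{z^m}T_{\bar z^m}z^s=\rho_m(s)z^s$, where $\rho_m(s)=\prod_{i=1}^m\frac{s+1-i}{s+\nu-i}$. As $\nu$ is not an integer, $\rho_m$ has simple poles exactly at $1-\nu,\dots,m-\nu$. So $\rho_0,\dots,\rho_M$ form a basis for the span of $1$ and the functions $1/(s+\nu-i)$, $1\le i\le M$. Thus each $D_i$ is a linear combination of the operators $T_{z^m}T_{\bar z^m}$, $m\le M$. It remains to note that $T_{F_i}T_{z^m}=T_{z^mF_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Fix $0<c<1$, let $M=k+3$, and choose an integer $L\ge k+2M+\nu$. Let $\mathcal D$ be the set of odd multiples of $L$, and $\mathcal D_+$ its positive part. Below, $s,l\ge0$ are integers and $d=l-s$. For $1\le i\le M$ we write
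\[
\alpha=\alpha(i,d)=d+i-\nu,\qquad\text{so that}\qquad l-\alpha=s+\nu-i\ne0.
\]
If $d\in\mathcal D_+$, then $\alpha>0$. If $d\in\mathcal D$ is negative, then $s\ge L$ and so $l-\alpha>0$.

\emph{Step 1: the operators.} Let $\theta$ be a primitive $2L$th root of unity, and set
\[
R=\Big(\frac1{2L}\sum_{j=0}^{2L-1}(-1)^jK_{c\theta^j}\otimes K_{c\theta^j}\Big)D_1\cdots D_M.
\]
This operator has finite rank. The entry $\inner{Rz^s}{z^l}$ equals $c^{s+l}\prod_i(s+\nu-i)^{-1}$ if $d\in\mathcal D$, and is zero otherwise. In particular $R\ne0$. Partial fractions give, for $d\in\mathcal D$,
\begin{equation}\label{E:R}
\inner{Rz^s}{z^l}=\sum_{i=1}^Mb_ic^d\,\frac{c^{2(l-\alpha)}}{l-\alpha},\qquad b_i=\frac{(-1)^{M-i}c^{2(i-\nu)}}{(i-1)!\,(M-i)!}.
\end{equation}
Next put
\[
A=\sum_{i=1}^MT_{F_i}D_i,\qquad F_i(z)=b_i\sum_{d\in\mathcal D_+}\frac{(cz)^d}{\beta(\alpha)}.
\]
Each $F_i$ is holomorphic for $|z|<1/c$. By Lemma \ref{L:diagonal}, $A$ has the form required in the theorem. Its entries vanish unless $d\in\mathcal D_+$, in which case
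\begin{equation}\label{E:A}
\inner{Az^s}{z^l}=\sum_{i=1}^Mb_ic^d\,\frac{\beta(l)}{\beta(\alpha)(l-\alpha)}.
\end{equation}

\emph{Step 2: the symbol.} For $d\in\mathcal D$ and $0<t<1$, define
\[
\omega_{i,d}(t)=\begin{cases}
t^{-\alpha-1}\Big(\mathbf 1_{\{t>c^2\}}-\dfrac1{\beta(\alpha)}\displaystyle\int_0^ty^\alpha d\lambda(y)\Big),&d>0,\\[2ex]
-t^{-\alpha-1}\,\mathbf 1_{\{t<c^2\}},&d<0.
\end{cases}
\]
Direct integration, together with an integration by parts when $d>0$, gives
\begin{equation}\label{E:omega}
\int_0^1t^l\omega_{i,d}(t)\,dt=\frac{\mathbf 1_{\{d>0\}}\,\beta(l)/\beta(\alpha)-c^{2(l-\alpha)}}{l-\alpha}.
\end{equation}
For $0<|\xi|<1$ with $|\xi|\ne c$, write $t=|\xi|^2$ and put
\[
U(\xi)=\sum_{i=1}^M\sum_{d\in\mathcal D}b_i(c\xi)^d\omega_{i,d}(t),\qquad h(\xi)=\frac{U(\xi)}{(\gamma+1)(1-t)^\gamma}.
\]
In Step 3 we check that the series converges uniformly on each circle $|\xi|=\rho\ne c$, and that $h$ extends to a $C^k$ function on the closed disc. Granting this, integrate over circles first. We find that $\inner{T_hz^s}{z^l}=\int U\xi^s\bar\xi^l\,dV$ is zero for $d\notin\mathcal D$, and equals $\sum_ib_ic^d\int_0^1t^l\omega_{i,d}\,dt$ for $d\in\mathcal D$. By \eqref{E:R}, \eqref{E:A} and \eqref{E:omega}, we have $T_h=A-R$.

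\emph{Step 3: smoothness.} Write $U=U_1+U_2$, where $U_1$ collects the terms with indicator functions. We have
\[
(c\xi)^dt^{-\alpha-1}=(c/\bar\xi)^d\,t^{\nu-i-1}.
\]
Put $\zeta=(\bar\xi/c)^L$. In $U_1$, the sum over $d$ is $\zeta^{-1}+\zeta^{-3}+\cdots$ for $|\xi|>c$, and $-(\zeta+\zeta^3+\cdots)$ for $|\xi|<c$. Both series have sum $\zeta/(\zeta^2-1)$. The binomial theorem evaluates the sum over $i$, and we obtain
\[
U_1(\xi)=\frac{c^{2-2\nu}}{(M-1)!}\,|\xi|^{2(\nu-M-1)}\,(c^2-|\xi|^2)^{M-1}\,\frac{\zeta}{\zeta^2-1}.
\]
This function is smooth except at $0$ and at the points $c\theta^j$. Near $a=c\theta^j$, its derivatives of order $n$ are $O(|\xi-a|^{M-2-n})$. Near $0$ they are $O(|\xi|^{L+2\nu-2M-2-n})$. Both exponents are positive for $n\le k$, so $U_1$ extends to a $C^k$ function.

The remaining part is
\[
U_2(\xi)=-(\gamma+1)\sum_{i=1}^M\sum_{d\in\mathcal D_+}\frac{b_i(c\xi)^d}{\beta(\alpha)}\int_0^1y^\alpha(1-|\xi|^2y)^\gamma\,dy.
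\]
This series converges with all its derivatives on compact subsets of the open disc. Thus $h$ is $C^k$ in the open disc.

For $|\xi|>c$ only positive $d$ occur, and $\omega_{i,d}(t)=t^{-\alpha-1}\beta(\alpha)^{-1}\int_t^1y^\alpha d\lambda(y)$. Substituting $y=1-(1-t)\eta$ gives
\[
h(\xi)=(1-t)\sum_{i=1}^M\sum_{d\in\mathcal D_+}\frac{b_i}{\beta(\alpha)}\Big(\frac c{\bar\xi}\Big)^dt^{\nu-i-1}\int_0^1\big(1-(1-t)\eta\big)^\alpha\eta^\gamma\,d\eta.
\]
Let $c<c'<1$. On $c'\le|\xi|\le1$, any fixed derivative of the $d$th term is bounded by a polynomial in $d$ times $(c/c')^d$. So $h$ is smooth up to the unit circle, and it vanishes there.

Finally, $\inner{T_hz^L}{1}=-\inner{Rz^L}{1}\ne0$, so $h$ is not identically zero. Since it vanishes on the unit circle, it is not harmonic.
\end{proof}

Our bound $2L$ on the rank of $R$ grows with $k$, and the construction is confined to the disc. The following question remains open.

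\begin{question}
Let $\gamma$ be a non-integer, and suppose that \eqref{E:main} holds with bounded pluriharmonic $\phi_j,\psi_j$ and bounded $h$. Must the finite rank term vanish if $h\in C^\infty(\B)$, or if $N\ge2$?
\end{question}

\end{document}
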